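\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\def\e{\epsilon}
\def\tr{\mathop{\rm tr}}
\def\Tr{\mathop{\rm Tr}}

\begin{document}

\title{All-loop RG functions and three-dimensional stability exponents
for $O(n)\times O(m)$ spin models at large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Minimal Subtraction RG functions of the $O(n)\times O(m)$
Landau-Ginzburg-Wilson theory are known to six loops. We obtain them in closed
form to all loops at order $1/n$, for every $m$ and arbitrary values of both
couplings. This fixes the leading power of $n$ at seven loops and beyond.
In three dimensions we determine to $O(1/n^2)$ the stability exponent
$\omega_1$ of the chiral fixed point, whose zero defines the boundary
$n^+(m,3)$ of the region of continuous transitions. It was known only to
$O(1/n)$. We also show that the accepted $O(1/n)$ value of the second exponent
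fails in $d=3$, because of mixing with the square of the $O(m)$ current.
For $m=2$ we find $\omega_1=1-3.242/n-8.720/n^2$, $\omega_2=1-64/(3\pi^2n)$,
and a third exponent $\omega_3=1+16/(\pi^2n)$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The order of the phase transition in frustrated magnets with noncollinear
ground states has been debated for decades. Field theory addresses the question
through the Hamiltonian \cite{Kawamura}
\begin{equation}
{\cal H}=\int d^dx\Big\{\frac12\sum_a\big[(\partial_\mu\phi_a)^2+r_0\phi_a^2\big]
+\frac{u_0}{4!}\Big(\sum_a\phi_a^2\Big)^2
+\frac{v_0}{4!}\sum_{a,b}\big[(\phi_a\cdot\phi_b)^2-\phi_a^2\phi_b^2\big]\Big\},
\label{H}
\end{equation}
in which $\phi_1,\dots,\phi_m$ have $n$ components each. For $n>n^+(m,d)$ the
Renormalization Group (RG) flow has a stable chiral fixed point (FP). At
$n=n^+$ this FP merges with the antichiral one, and its smallest stability
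exponent $\omega_1$ vanishes.

Calabrese and Parruccini \cite{CP} computed the RG functions to five loops in
the Minimal Subtraction (MS) scheme in $d=4-\e$, and used them to estimate
$n^+$ and the exponents for $n>n^+$. Kompaniets, Kudlis and Sokolov \cite{KKS}
added the sixth loop (see also Ref.~\cite{BP}). To our knowledge this is the
highest complete order. Table~\ref{tabn} collects some determinations of $n^+$.

Information on all loop orders comes from the $1/n$ expansion. The exponents
$\eta$ and $\nu$ are known to $O(1/n^2)$ \cite{PRV}, and Gracey \cite{Gracey}
obtained two stability exponents to $O(1/n)$. Two problems remain. First, with
two couplings the exponents only constrain the RG functions and do not
determine them \cite{Gracey,ABD}. Second, Ref.~\cite{CP} found an unexplained
disagreement between its stability exponents and the fixed-dimension ones
\cite{CPS}, even for $n=16$ and $32$. The $O(1/n)$ results do not settle it.

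We address both problems. We compute the full MS functions at order $1/n$, we
extend $\omega_1$ by one order in $d=3$, and we correct the three-dimensional
value of $\omega_2$ used in Refs.~\cite{Gracey,CP,HKS}.

The summation of bubble chains in the MS scheme goes back to work on QED
\cite{PMP}. The observation that large-$n$ operator mixing can change exactly
at $d=3$ was made by Manashov and Shumilov \cite{MS} for a fermionic model.
Ref.~\cite{GMMS} discusses such singularities in a complex cubic model, which
corresponds to the antichiral FP with $m=2$. Our correction of $\omega_2$ is an
effect of the same kind at the chiral FP.

\begin{table}[t]
\caption{Estimates of $n^+(m,3)$. The last three rows are zeros of truncated
series and have no controlled error.}
\label{tabn}
\begin{tabular}{llcccc}
\hline\hline
&Method&$m=2$&$m=3$&$m=4$&$m=5$\\ \hline
Ref.~\cite{CP}&five-loop $\e$ expansion&6.1(6)&9.5(5)&12.7(7)&15.7(1.0)\\
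Ref.~\cite{KKS}&six-loop $\e$ expansion&5.96(19)\\
Ref.~\cite{RRSR}&conformal bootstrap&$>3.78$\\
Ref.~\cite{PRV}&$1/n$ expansion&5.3&7.3&9.2&11.1\\
From Ref.~\cite{Gracey}&$\omega_1$ to $O(1/n)$&3.24&4.32&5.40&6.48\\
This work&$\omega_1$ to $O(1/n^2)$&5.0&6.9&8.7&10.5\\
This work&$\omega_1^2$ to $O(1/n^2)$&7.4&10.2&12.9&15.6\\
\hline\hline
\end{tabular}
\end{table}

Section~\ref{sec2} derives the all-loop RG functions. Section~\ref{sec3} treats
three dimensions, and Section~\ref{concl} contains our conclusions.
Appendix~\ref{appA} gives the perturbative coefficients and their checks.
Appendix~\ref{appB} recomputes a published constant used in the text.

\section{ALL-LOOP $\e$ EXPANSION AT ORDER $1/n$}
\label{sec2}

We normalize the couplings as in Ref.~\cite{CP}, so that
$\beta_u=-\e u+(mn+8)u^2/6+\dots$, and set
\begin{equation}
x=\frac{nv}{6},\qquad y=\frac n6\,[mu-(m-1)v],\qquad z=\frac xy-1,\qquad
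\alpha=\frac{(m-1)(m+2)}{m}.
\end{equation}
We also define
\begin{equation}
N(t)=\frac{\Gamma(2-t)}{\Gamma(2-t/2)\,\Gamma(1-t/2)^2\,\Gamma(1+t/2)},\qquad
K(t)=\frac{N(t)}{4-t},
\end{equation}
together with $Y(t)=(2-t)(3-t)K(t)$ and $Z(t)=(3-t)^2K(t)$.

We will show that, at fixed $x,y,m$ and up to terms $O(1/n^2)$,
\begin{equation}
\beta_x=-\e x+x^2+\frac{x^2}{n}R_T,\qquad
\beta_y=-\e y+y^2+\frac{y^2}{n}R_S,
\label{beta}
\end{equation}
where
\begin{align}
R_T={}&m+4-\int_0^x\!dt\,(mY+2Z)+\frac8m\Big(\frac yx-1\Big)(6-y)K(y)\nonumber\\
&+\frac4m\int_y^x\!dt\,\Big\{Z+2N\Big[1+\frac{2xy-(x+y)t}{x-y}\Big]\Big\},
\label{RT}\\
R_S={}&4(m+1)+2\alpha\Big\{z^2[xN(x)]'+2zY(x)-\int_0^x\!dt\,Z\Big\}
-\frac4m\int_0^y\!dt\,Z .
\label{RS}
\end{align}
To the same accuracy the other two RG functions are
\begin{align}
\eta={}&\frac1n\Big[\alpha x^2K(x)+\frac2m\,y^2K(y)\Big],\label{eta}\\
\frac1\nu={}&2-y-\frac{4(m+1)y}{n}
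+\frac{4y}{mn}\Big\{Y(y)+\int_0^y\!dt\,Z\Big\}\nonumber\\
&-\frac{2\alpha}{n}\Big\{(y-x)[xN(x)]'+(x-2y)Y(x)-y\int_0^x\!dt\,Z\Big\}.
\label{nu}
\end{align}
We first renormalize the free energy in a convenient scheme, and then convert
the result exactly to MS.

\subsection{Renormalization of the free energy}

On symmetric $m\times m$ matrices we use the product $p\cdot q=\tr pq$, and we
write $\Tr$ for the trace of an operator on this space. Let $\Pi_S$ project on
the identity matrix, and let $\Pi_T=1-\Pi_S$. With $X_{ab}=\phi_a\cdot\phi_b$
the potential in Eq.~(\ref{H}) is $r_0\cdot X/2+X\cdot G_0X/(4n)$, where
$G_0=x_0\Pi_T+y_0\Pi_S$. We allow $r_0$ to be any diagonal matrix, and we write
$g_T=x$, $g_S=y$.

Rescaling the loop measure by a factor $1+O(\e)$ does not change MS functions.
We choose the measure so that the massless bubble is $k^{-\e}/\e$. For radial
integrands this means $\int_k=N(\e)\int dk\,k^{3-\e}$.

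Decouple the quartic term with a symmetric matrix field $\sigma$ and integrate
out $\phi$. Let $M$ be the diagonal saddle-point value of $\sigma$, and let
$j_0=G_0^{-1}r_0$. Up to a polynomial in $r_0$, the free energy is
$F_0+F_1+O(1/n)$, with
\begin{equation}
F_0=\frac n2\int_k\tr\ln(k^2+M)-\frac n4M\cdot G_0^{-1}M+\frac n2j_0\cdot M,
\qquad F_1=\frac12\int_k\Tr\ln(1+G_0B).
\end{equation}
The operator $B$ multiplies $\sigma_{ab}$ by
$B_{ab}=\int_q(q^2+M_a)^{-1}[(q+k)^2+M_b]^{-1}$. Stationarity of $F_0$ gives
$t=G_0^{-1}M-j_0$ for the tadpole $t_a=\int_q(q^2+M_a)^{-1}$.

At large $k$, either both lines of the bubble are hard or one of them is soft.
Adding the two kinds of regions gives
\begin{align}
B_{ab}={}&\frac{k^{-\e}}{\e}\Big\{1+(1-\e)\frac{M_a+M_b}{k^2}
-(1-\e)\frac{\e(M_a+M_b)^2+4M_aM_b}{2k^4}\Big\}\nonumber\\
&+\frac{t_a+t_b}{k^2}-\frac{t_a(\e M_a/d+M_b)+t_b(\e M_b/d+M_a)}{k^4}+\dots
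\label{bubble}
\end{align}
Introduce the leading-order running coupling $G(k)$ and a subtracted tadpole
$\tau$:
\begin{equation}
G(k)^{-1}=k^\e G_0^{-1}+\frac1\e,\qquad
\tau=k^\e t+\frac M\e=G(k)^{-1}M-k^\e j_0 .
\label{run}
\end{equation}
Apart from a constant, $F_1=\frac12\int_k\Tr\ln[1+G(k)b]$ with
$b=k^\e B-1/\e$. Eq.~(\ref{bubble}) gives $b=b_1/k^2+b_2/k^4+\dots$, where
\begin{align}
(b_1)_{ab}={}&\tau_a+\tau_b-M_a-M_b,\nonumber\\
(b_2)_{ab}={}&\Big(\frac1d-\frac{1-\e}2\Big)(M_a^2+M_b^2)+(1+\e)M_aM_b\nonumber\\
&-\frac\e d(\tau_aM_a+\tau_bM_b)-\tau_aM_b-\tau_bM_a .
\end{align}

At fixed $M$ and $G(\mu)$, the integrand has no poles in $\e$ at any order in
the couplings. Poles therefore arise only from the logarithmically divergent
tail of the integral,
\begin{equation}
F_1^{\rm div}=\frac{N(\e)}2\int_\mu^\infty\frac{dk}{k^{1+\e}}\,W,\qquad
W=\Tr(Gb_2)-\frac12\Tr(Gb_1Gb_1).
\label{tail}
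\end{equation}

To evaluate $W$, write $G=x+(y-x)\Pi_S$ and note that $\Pi_S$ has rank one.
An operator that multiplies $\sigma_{ab}$ by $f_{ab}$ has
$\Tr f=\sum_{a\le b}f_{ab}$ and $\Tr(\Pi_Sf)=\sum_af_{aa}/m$. For diagonal
$p,q$ it follows that
\begin{gather}
\Tr[G(p_aq_a+p_bq_b)]=A\,p\cdot q,\qquad
\Tr[G(p_aq_b+p_bq_a)]=\sum_{i=T,S}C_i\,p\cdot\Pi_iq,\nonumber\\
\Tr\{[G(p_a+p_b)]^2\}=\sum_{i=T,S}D_i\,p\cdot\Pi_ip,
\end{gather}
with
\begin{gather}
A=C_S=\alpha x+\frac{2y}m,\qquad C_T=\frac{(m-2)x+2y}{m},\nonumber\\
D_S=2\alpha x^2+\frac{4y^2}m,\qquad D_T=\frac{(m-2)(m+4)x^2+8xy}{m}.
\end{gather}
Eliminating $\tau$ with Eq.~(\ref{run}) and dropping an $M$-independent term,
we find
\begin{equation}
W=\sum_i\Big(-\frac12\rho_i\,M\cdot\Pi_iM+\xi_i\,k^\e j_0\cdot\Pi_iM\Big),
\end{equation}
where
\begin{align}
\rho_i&=D_i\Big(\frac1{g_i}-1\Big)^2+\frac2{g_i}\Big(C_i+\frac{\e A}d\Big)
-(1+\e)C_i+\Big(1-\e-\frac2d\Big)A,\nonumber\\
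\xi_i&=D_i\Big(\frac1{g_i}-1\Big)+C_i+\frac{\e A}{d}.
\label{rho}
\end{align}

These are the structures already present in $F_0$. Since $F_0$ is stationary
in $M$, Eq.~(\ref{tail}) can be absorbed into $G_0^{-1}$ and $j_0$. The free
energy is thus finite in terms of
\begin{equation}
\frac1{\tilde g_i}=\frac1\e+\mu^\e\Big[\frac1{g_{0i}}
+\frac{N(\e)}n\int_\mu^\infty\frac{dk}{k^{1+\e}}\rho_i\Big],\qquad
\tilde\jmath_i=\Pi_ij_0\Big[1+\frac{N(\e)}n\int_\mu^\infty\frac{dk}k\xi_i\Big].
\end{equation}
The renormalized mass is $\tilde r_i=\mu^\e\tilde g_i\tilde\jmath_i$.

For the field renormalization, the massless inverse propagator is
$p^2+n^{-1}\int_kk^\e A/(k+p)^2$. The term of order $p^2$ in the angular
average of $(k+p)^{-2}$ is $\e p^2/(d\,k^4)$. Differentiating the three tails
with respect to $\ln\mu$, we obtain
\begin{equation}
\tilde\beta_i=-\e\tilde g_i+\tilde g_i^2+\frac{\tilde g_i^2}nN(\e)\rho_i,\qquad
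\frac{d\ln\tilde\jmath_i}{d\ln\mu}=-\frac{N(\e)\xi_i}n,\qquad
\tilde\eta=\frac{\e K(\e)A}n .
\label{tilde}
\end{equation}

\subsection{Conversion to Minimal Subtraction}

The MS couplings differ from $\tilde g_i$ by a finite renormalization,
$1/g_i=1/\tilde g_i+\Phi_i/n$. Here $\Phi_i$ is regular at $\e=0$, and it is a
sum of terms homogeneous in $x,y$ of degree $k\ge0$. Let
$E=x\partial_x+y\partial_y$ and ${\cal L}=x^2\partial_x+y^2\partial_y$. The
leading-order flow is ${\cal L}-\e E$, so
\begin{equation}
R_i=N(\e)\rho_i+[\e(E+1)-{\cal L}]\Phi_i .
\label{change}
\end{equation}

We do not need to find $\Phi_i$. For $P_k$ homogeneous of degree $k$, define
the linear maps
\begin{equation}
{\cal M}_s(\e^jP_k)=\frac{{\cal L}^jP_k}{(k+s)(k+s+1)\cdots(k+s+j-1)},\qquad s=0,1 .
\end{equation}
Since ${\cal L}$ raises the degree by one, ${\cal M}_s$ annihilates every
expression $[\e(E+s)-{\cal L}]\Phi$. It also leaves $\e$-independent functions
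unchanged. In MS, $R_i$ does not depend on $\e$. Applying ${\cal M}_1$ to
Eq.~(\ref{change}) therefore gives $R_i={\cal M}_1(N\rho_i)$.

Anomalous dimensions change by $({\cal L}-\e E)\Psi$, with $\Psi$ of degree at
least one, so they are converted by ${\cal M}_0$. Using
$1/\nu=2-d\ln r_S/d\ln\mu$, we have
\begin{equation}
R_i={\cal M}_1(N\rho_i),\qquad \eta=\frac{{\cal M}_0(\e KA)}n,\qquad
\frac1\nu=2-y-\frac{yR_S-{\cal M}_0(N\xi_S)}n .
\label{master}
\end{equation}

Expanded in monomials, Eq.~(\ref{rho}) reads
\begin{align}
m\rho_T={}&(m-2)(m+6)+\frac{2\e m\alpha}d+\Big(12+\frac{4\e}d\Big)\frac yx
-4\Big(4+\e+\frac1d\Big)y\nonumber\\
&+\Big[16-4m-m^2-\e(m^2+2m-4)-\frac{2m\alpha}d\Big]x+mD_T,\nonumber\\
\rho_S={}&2\alpha\Big[\frac{x^2}{y^2}+\frac4d\,\frac xy-\frac{2x^2}y
-\Big(\e+\frac1d\Big)x\Big]
+\frac4m\Big[1+\frac4d-\Big(2+\e+\frac1d\Big)y\Big]+D_S,\nonumber\\
\xi_S={}&2\alpha\Big(\frac{x^2}y+\frac{2x}d\Big)
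+\frac4m\Big(1+\frac2d\Big)y-D_S .
\label{mono}
\end{align}
The action of the maps on these monomials follows from
$e^{w{\cal L}}P(x,y)=P\big(\frac x{1-wx},\frac y{1-wy}\big)$. For any power
series $f$, ${\cal M}_1$ sends $f(\e)$ times a monomial to
\begin{gather}
1\to f(0),\qquad \frac xy\to f(0)+zf(x),\qquad
\frac{x^2}{y^2}\to f(0)+2zf(x)+z^2[xf(x)]',\nonumber\\
x\to\int_0^x\!dt\,f,\qquad \frac{x^2}y\to zxf(x)+\int_0^x\!dt\,f,\qquad
x^2\to2\int_0^x\!dt\,tf,\nonumber\\
xy\to\int_0^x\!dt\,tf+\int_0^y\!dt\,tf+\int_y^x\!dt\,f\,\frac{2xy-(x+y)t}{x-y}.
\end{gather}
For ${\cal M}_0$ the rules are $x^k\to x^kf(x)$ and
$x^2/y\to xf(x)+zx[xf(x)]'$. All rules also hold with $x$ and $y$ exchanged.
Applying them to Eqs.~(\ref{master}) and (\ref{mono}), and using
$Y=(1-t)N+2K$ and $Z=(2-t)N+K$, gives Eqs.~(\ref{RT})--(\ref{nu}).

\section{$1/n$ EXPANSION OF THE STABILITY EXPONENTS IN $d=3$}
\label{sec3}

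From now on $m\ge2$, and we use the ordinary measure $d^3k/(2\pi)^3$. The
massless bubble is then $B=1/(8k)$. In terms of $\lambda=8/(3\pi^2n)$, our
results at the chiral FP are
\begin{align}
\omega_1={}&1-4(m+1)\lambda\nonumber\\
&-\Big[\frac{9\pi^2}8(m^2+3m+4)+\frac23(7m^2+5m-20)
-\frac{32(m+1)}m\Big]\lambda^2+O(\lambda^3),\label{w1}\\
\omega_{2,3}={}&1+\frac\lambda2\Big[m-4\mp\sqrt{21m^2+48m+16}\,\Big]+O(\lambda^2).
\label{w23}
\end{align}
The first-order term of Eq.~(\ref{w1}) is Gracey's. His second exponent,
continued to $d=3$, is $1-(m+4)\lambda$ \cite{Gracey}, which differs from
Eq.~(\ref{w23}).

\subsection{Operator mixing at order $1/n$}

The chiral FP is described by
${\cal H}=\frac12\int[(\partial\phi)^2+\phi^T\sigma\phi]$. We write
$\sigma=S\,{\bf 1}+T$, with $T$ traceless. The equation of motion of $\sigma$
removes the operators $\phi_a\cdot\phi_b$.

At $n=\infty$ the $O(n)$ singlets are built from $\sigma$, of dimension 2, and
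from currents of spin $s\ge1$ and dimension $d-2+s$. The spin-one current is
\begin{equation}
J_{\mu,ab}=\phi_a\cdot\partial_\mu\phi_b-\phi_b\cdot\partial_\mu\phi_a .
\end{equation}
Up to the total derivative $\partial^2S$, there are thus three invariant
scalars of dimension 4 in $d=3$:
\begin{equation}
O_S=S^2,\qquad O_T=\tr T^2,\qquad O_J=-\tfrac12\tr J_\mu J_\mu .
\end{equation}
The dimension of $O_J$ is $2d-2$, so it does not mix with the other two in
generic $d$. In $d=3$ it must be kept.

Integrating out the modes $\mu<k<\Lambda$ in a slowly varying background gives
$\delta O_i=-\sum_j\gamma_{ij}O_j\ln(\Lambda/\mu)$. The exponents are the
eigenvalues of $1+\gamma$. Since $\int_kk^{-3}=\ln(\Lambda/\mu)/(2\pi^2)$, we
need the $k^{-3}$ terms of the $\sigma$ and $J$ two-point functions in the
background.

\emph{Background $\sigma$.} The current is conserved and is not renormalized.
The anomalous dimensions of $S$ and $T$ are $-N\xi_i/n$, evaluated at
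$x=y=\e=1$. They equal $-2(m+1)\lambda$ and $-(m+4)\lambda/2$, as in
Refs.~\cite{PRV,Gracey}.

In Eq.~(\ref{bubble}) the tadpoles now stand for $\phi_a\cdot\phi_b/n$ and drop
out. The remaining $M$ dependence is proportional to $1-\e$. In $d=3$ the hard
$\sigma$ propagator is therefore independent of the background $\sigma$, and
\begin{equation}
\gamma_{SS}=-4(m+1)\lambda,\qquad\gamma_{TT}=-(m+4)\lambda,\qquad
\gamma_{ST}=\gamma_{TS}=0 .
\end{equation}

The correlator $\langle J_{\mu,ab}(k)J_{\nu,ab}(-k)\rangle$ is transverse. Its
trace is $n$ times a bubble with numerator $4q^2-4(k\cdot q)^2/k^2$. Terms that
cancel a propagator are scaleless in the hard region, so we may set $q^2=-M_a$
and $(q+k)^2=-M_b$ in the numerator. The result is
\begin{equation}
-\frac n{8k^3}\big[k^4+2k^2(M_a+M_b)+(M_a-M_b)^2\big].
\end{equation}
Since $\sum_{a<b}(M_a-M_b)^2=m\tr T^2$, we get
\begin{equation}
\gamma_{JT}=\frac{mn}{16\pi^2},\qquad\gamma_{JS}=0 .
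\end{equation}

\emph{Background $J$.} Replace $\partial_\mu$ by $\partial_\mu+{\cal A}_\mu$,
where ${\cal A}_\mu$ is a transverse antisymmetric source. When $\sigma$ and
${\cal A}$ are hard and $\phi$ is soft, the hard part of $\phi$ couples to
$\sigma\phi-2{\cal A}_\mu\partial_\mu\phi$. We integrate it out with the
propagator $k^{-2}+2ik^{-4}k\cdot\partial+\dots$ and use
$\phi_a\cdot\partial_\mu\phi_b=J_{\mu,ab}/2$. The terms that contain $\sigma$
are
\begin{equation}
\int_k\tr\Big(-\frac{nB}4\sigma_{-k}\sigma_k
-\frac i{4k^4}\sigma_{-k}[k\cdot J,\sigma_k]
-\frac1{2k^2}\sigma_{-k}\{{\cal A}_{\mu,k},J_\mu\}\Big).
\label{quad}
\end{equation}
Background operators with nonzero spin drop out of the final angular average.

At second order in $J$, the $\sigma$ propagator that follows from
Eq.~(\ref{quad}) is $2\,{\rm ad}_{k\cdot J}^2/(n^3B^3k^8)$, where
${\rm ad}_J=[J,\,\cdot\,]$. This operator annihilates the identity matrix, and
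$\Tr{\rm ad}_J^2=(m+2)\tr J^2$. The averaged trace of the propagator is thus
$-2048(m+2)O_J/(3n^3k^3)$, which gives
\begin{equation}
\gamma_{TJ}=\frac{1024(m+2)}{3\pi^2n^3},\qquad\gamma_{SJ}=0 .
\end{equation}

Finally, integrate $\sigma$ out of Eq.~(\ref{quad}). Let $E^I$, $I=(a<b)$, be
the antisymmetric matrices with $E^I_{ab}=1$. They satisfy
$\sum_IE^IE^I=1-m$ and $\sum_IE^IJE^I=-J$. The traced current correlator then
receives
\begin{equation}
-\frac{\delta_{\mu\nu}-k_\mu k_\nu/k^2}{2nBk^4}
\sum_I\tr\big(\{E^I,J_\mu\}\{E^I,J_\nu\}\big)
\;\longrightarrow\;-\frac{2m(d-1)}{d\,nBk^4}\,O_J ,
\label{JJ}
\end{equation}
where the arrow denotes the angular average. Hence $\gamma_{JJ}=2m\lambda$ in
$d=3$.

At this order $O_S$ decouples. The remaining $2\times2$ block has diagonal
entries $-(m+4)\lambda$ and $2m\lambda$, and
$\gamma_{TJ}\gamma_{JT}=3m(m+2)\lambda^2$. Its eigenvalues give
Eq.~(\ref{w23}).

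\emph{Checks.} The two off-diagonal entries were computed independently, but
the dilatation operator must be symmetric. The leading two-point functions at
unit distance are
\begin{equation}
\langle O_TO_T\rangle=\frac{256(m-1)(m+2)}{\pi^4n^2},\qquad
\langle O_JO_J\rangle=\frac{3m(m-1)n^2}{64\pi^4}.
\end{equation}
Indeed, $\gamma_{TJ}\langle O_JO_J\rangle$ and
$\gamma_{JT}\langle O_TO_T\rangle$ both equal $16m(m-1)(m+2)/(\pi^6n)$.

Eq.~(\ref{JJ}) holds in any dimension. For $d\ne3$ it assigns to $O_J$ the
exponent $d-2+2m(d-1)\e N(\e)/(d\,n)$, which behaves as $(d-2)[1+m/(2n)]$ when
$d\to2$. This must match the one-loop $\sigma$ model on $O(n)/O(n-m)$.
Let $w$ be the ratio of the fiber and base metrics of this manifold. Its two
Ricci eigenvalues are proportional to
\begin{equation}
r_f=\frac{m-2}w+(n-m)w,\qquad r_b=2(n-2)-(m-1)w .
\end{equation}
At the Einstein metric $r_f=r_b$ with $w\simeq2$ \cite{Jensen}, the exponent is
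$(d-2)\,w\,\partial_w(r_f-r_b)/r_b$. To order $1/n$ this equals
$(d-2)[1+m/(2n)]$, as required.

\emph{Relation to generic $d$.} For $d-3=O(1/n)$ the canonical dimensions
contribute to the diagonal of the same block, and
\begin{equation}
\omega_{2,3}\simeq1+\frac{(m-4)\lambda}2\mp\frac12
\sqrt{[2(d-3)+(3m+4)\lambda]^2+12m(m+2)\lambda^2}\,.
\label{cross}
\end{equation}
Expanding in $\lambda$ at fixed $d>3$ reproduces the value of
Ref.~\cite{Gracey}, followed by the singular term
$-3m(m+2)\lambda^2/[2(d-3)]$. Thus that result is correct in generic dimension,
but the $1/n$ expansion does not commute with the limit $d\to3$.

\subsection{The exponent $\omega_1$ at order $1/n^2$}

We now show that
\begin{equation}
\omega_1=3-\frac2\nu+\frac{m+1}{2m}\,\kappa\lambda^2+O(\lambda^3),
\label{rel}
\end{equation}
with a constant $\kappa$ that is independent of $m$.

Consider the four-point function of $S$, computed with the effective
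Hamiltonian $\frac n2\ln\det(-\partial^2+\sigma)$. Expand $\sigma$ in a basis
$e^A$ of the $N_\sigma=m(m+1)/2$ symmetric matrices, with $e^0={\bf 1}$ and
$\tr e^Ae^B=m\delta^{AB}$. Each propagator carries a factor $\delta^{AB}/(mn)$.
A vertex with legs $A,B$ and any number of $S$ legs carries $mn\,\delta^{AB}$.

It follows that tree diagrams contain only $S$. In one-loop diagrams a single
index runs around the loop and gives a factor $N_\sigma$. The normalized
connected correlator is therefore
\begin{equation}
{\cal G}_c=\frac{{\cal G}_1}{mn}+\frac{N_\sigma\,{\cal G}_2}{(mn)^2}+O(n^{-3}),
\label{G}
\end{equation}
where ${\cal G}_1$ and ${\cal G}_2$ are the same functions as for $m=1$.

Now use the operator product expansion, and let $R$ be the small ratio of
distances. The scalar states of dimension close to 4 contribute
$\sum_ia_iR^{\Delta_i}$ to the full correlator. They are the three operators
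with $\Delta_i=3+\omega_i$, and $\partial^2S$. The disconnected part accounts
for $2R^{2\Delta_S}$, where $\Delta_S=3-1/\nu$. Hence ${\cal G}_c$ contains
\begin{equation}
R^{2\Delta_S}\Big[\sum_ia_i-2+\sum_ia_i(\Delta_i-2\Delta_S)\ln R+\dots\Big].
\end{equation}
At leading order $\sum_ia_i-2\propto1/(mn)$ and
$\Delta_S-2\propto N_\sigma/(mn)$, with $m$-independent coefficients.
Comparison with Eq.~(\ref{G}) shows that the $n^{-2}$ term of
$\sum_ia_i(\Delta_i-2\Delta_S)$ is an $m$-independent multiple of
$N_\sigma/(mn)^2$.

Only $i=1$ contributes to this term. The eigenvalue $\gamma_{SS}$ lies strictly
below the other two, because $(9m+4)^2>21m^2+48m+16$. Since $O_S$ decouples at
first order, its admixture in the other two eigenoperators is $O(1/n)$. This
gives $a_{2,3}=O(n^{-2})$, so these operators enter the sum at $O(n^{-3})$.
The state $\partial^2S$ is negligible too, because $\langle SSS\rangle$
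vanishes at leading order in $d=3$ \cite{Petkou}. This vanishing is the factor
$1-\e$ in Eq.~(\ref{bubble}).

Finally, $a_1=2+O(1/n)$, and $\Delta_1-2\Delta_S$ vanishes at order $1/n$.
Since $N_\sigma/m^2=(m+1)/(2m)$, Eq.~(\ref{rel}) follows. The argument applies
equally to $m=1$, where $O_T$ and $O_J$ are absent.

We now use two published three-dimensional results. At the chiral FP
\cite{PRV},
\begin{equation}
\frac1\nu=1+2(m+1)\lambda
+\Big[\frac{9\pi^2}{16}(m^2+3m+4)+\frac{7m^2+5m-20}3\Big]\lambda^2+O(\lambda^3),
\label{nu2}
\end{equation}
which reduces to the $O(n)$ exponent for $m=1$. For the $O(n)$ model
\cite{BGK},
\begin{equation}
\omega=1-8\lambda+\Big(\frac{208}3-9\pi^2\Big)\lambda^2+O(\lambda^3).
\end{equation}
Setting $m=1$ in Eq.~(\ref{rel}) then gives $\kappa=64$, a value confirmed in
Appendix~\ref{appB}. Eqs.~(\ref{rel}) and (\ref{nu2}) yield Eq.~(\ref{w1}).

\subsection{Planar and nonplanar orderings}

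For $m=2$ the square root in Eq.~(\ref{w23}) equals 14, and
\begin{equation}
\omega_1=1-\frac{32}{\pi^2n}-\frac{16(7\pi^2-16)}{\pi^4n^2},\qquad
\omega_2=1-\frac{64}{3\pi^2n},\qquad\omega_3=1+\frac{16}{\pi^2n},
\end{equation}
up to higher orders. Table~\ref{tabw} compares these values with resummed
perturbation theory.

\begin{table}[t]
\caption{Stability exponents for $m=2$, $d=3$. The earlier values are those
tabulated in Ref.~\cite{CP}.}
\label{tabw}
\begin{tabular}{llcccc}
\hline\hline
&&$n=7$&$n=8$&$n=16$&$n=32$\\ \hline
$\omega_1$&This work, $O(1/n^2)$&0.359&0.458&0.763&0.890\\
&$O(1/n)$ \cite{Gracey}&0.537&0.594&0.797&0.899\\
&five-loop $\e$ expansion \cite{CP}&0.33(10)&0.45(8)&0.77(2)&0.90(1)\\
&six-loop $d=3$ \cite{CPS}&0.23(5)&0.36(4)&0.714(9)&0.868(2)\\ \hline
$\omega_2$&This work, $O(1/n)$&0.691&0.730&0.865&0.932\\
&$O(1/n)$ without $O_J$ \cite{Gracey}&0.768&0.797&0.899&0.949\\
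&five-loop $\e$ expansion \cite{CP}&0.84(3)&0.84(3)&0.86(1)&0.91(2)\\
&six-loop $d=3$ \cite{CPS}&0.83(2)&0.83(2)&0.876(4)&0.933(2)\\
\hline\hline
\end{tabular}
\end{table}

Our $\omega_1$ lies within the five-loop error bars for all four values of $n$.
To reach the fixed-dimension value at $n=32$, the $n^{-3}$ coefficient would
have to be about $-700$, whereas the first two are $-3.2$ and $-8.7$. This
supports the suggestion of Ref.~\cite{CP} that the fixed-dimension errors were
underestimated. For $n=16$ and $32$, the corrected $\omega_2$ is closer to both
resummations than the old value. A first-order formula is inadequate for
$\omega_2$ at $n=7,8$.

Gracey estimated $n^+$ from the zero of the truncated $\omega_1$. The new term
moves that estimate from 3.24 to 4.99 for $m=2$. Since $\omega_1$ vanishes as
$(n-n^+)^{1/2}$, it is equally natural to truncate $\omega_1^2$, which gives
7.4. Table~\ref{tabn} lists both extrapolations for $2\le m\le5$. Their spread
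is too large to compete with the six-loop estimate.

\section{CONCLUSIONS}
\label{concl}

Eqs.~(\ref{beta})--(\ref{nu}) extend the MS functions of Refs.~\cite{CP,KKS} to
all loops at order $1/n$, over the whole coupling plane. In three dimensions,
Eq.~(\ref{w1}) adds one order to the exponent that controls the stability of
the chiral FP. Eq.~(\ref{w23}) corrects the second exponent and adds a third.
The correction comes from the avoided crossing (\ref{cross}) with an operator
that has dimension six in $d=4$. It should therefore be hard to capture with a
few orders of the $\e$ expansion.

These results have clear limits. We have not computed the complete seven-loop
term, only its leading power of $n$. We thus add no coefficient to the $\e$
expansion of $n^+$, and we do not improve the precision of
$n^+(2,3)=5.96(19)$. The $n^{-2}$ terms of $\omega_2$ and $\omega_3$ also
remain to be computed.

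\appendix

\section{Perturbative series}
\label{appA}

Let $N_p,K_p,Y_p,Z_p$ denote Taylor coefficients. For $L=p+1\ge3$, the $L$-loop
parts of Eqs.~(\ref{RT}) and (\ref{RS}) are
\begin{align}
R_T^{[p]}={}&\frac8m(N_p+2K_p)\Big(\frac yx-1\Big)y^p
-\frac{mY_{p-1}+2Z_{p-1}}p\,x^p\nonumber\\
&+\frac{4(Z_{p-1}+2N_{p-1})}{mp}(x^p-y^p)
+\frac{8N_{p-2}}{mp}\Big[\frac2{p-1}\sum_{i=1}^{p-1}x^iy^{p-i}-x^p-y^p\Big],\nonumber\\
R_S^{[p]}={}&2\alpha\Big[(p+1)N_pz^2+2Y_pz-\frac{Z_{p-1}}p\Big]x^p
-\frac{4Z_{p-1}}{mp}\,y^p .
\end{align}
The original functions are $\beta_v=6\beta_x/n$ and
$\beta_u=6[\beta_y+(m-1)\beta_x]/(mn)$. These formulas thus give the full
coefficient of $n^{L-1}$ at $L$ loops. By the symmetry $m\leftrightarrow n$
they also give that of $m^{L-1}$.

The coefficients obey $K_p=(N_p+K_{p-1})/4$, $Y_p=N_p-N_{p-1}+2K_p$ and
$Z_p=2N_p-N_{p-1}+K_p$. Through seven loops one needs
\begin{align}
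N(t)={}&1-\frac t2-\frac{t^2}4+\frac{2\zeta_3-1}8t^3
+\frac{3\zeta_4-2\zeta_3-1}{16}t^4
+\frac{6\zeta_5-3\zeta_4-2\zeta_3-1}{32}t^5\nonumber\\
&+\frac{10\zeta_6+2\zeta_3^2-6\zeta_5-3\zeta_4-2\zeta_3-1}{64}t^6+\dots
\end{align}

As a check we set $u=0$, that is $y=(1-m)x$, which tests the formulas away from
the FP's. At five loops, the coefficient of $n^4v^6/6^5$ in $\beta_v$ is
\begin{align}
&\frac{-345-533m+4376m^2-4626m^3+1464m^4}{1536}\nonumber\\
&+\frac{167-367m+376m^2-194m^3+40m^4}{32}\zeta_3-\frac94(m-1)^4\zeta_4 .
\end{align}
In $\beta_u$ it is
\begin{align}
&\frac{3269-7468m+9215m^2-6558m^3+1542m^4}{1536}\nonumber\\
&+\frac{215-414m+303m^2-126m^3+22m^4}{32}\zeta_3\nonumber\\
&-\frac38(31-65m+58m^2-30m^3+6m^4)\zeta_4 .
\end{align}
The coefficient of $n^4v^5/6^5$ in $1/\nu$ is
\begin{align}
&\frac{701-466m-179m^2-70m^3+14m^4}{512}\nonumber\\
&+\frac{147-354m+343m^2-170m^3+34m^4}{32}\zeta_3\nonumber\\
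&-\frac3{16}(35-67m+56m^2-30m^3+6m^4)\zeta_4 ,
\end{align}
and in $\eta$ it is $(13-16\zeta_3)(9-21m+20m^2-10m^3+2m^4)/256$.

All four expressions agree term by term with the entries $V_{6,0}$, $U_{6,0}$,
$B_{5,0}$ and $E_{5,0}$ of Ref.~\cite{CP}, symmetrized in $m$ and $n$ as
prescribed there. In addition, the trace of the stability matrix of
Eq.~(\ref{beta}) at the chiral FP reproduces, in every dimension, the sum of
the two exponents of Ref.~\cite{Gracey}.

\section{Direct check of $\kappa$}
\label{appB}

For $m=1$, $\kappa$ is fixed by the $M^2$ term of the hard $\sigma$ propagator
at the next order in $1/n$. As a check of the published input, we evaluate this
term directly in $d=3$, taking the integrands at nonexceptional momenta.

The leading propagator is $D(l)=-16l/n$, and the correction to the bubble is
\begin{equation}
\delta B=\int_lD(l)\,\big[2B_{\rm se}+B_{\rm cr}+nD(q_-)\,C(q_-)^2\big].
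\end{equation}
Here $C$ is the one-loop triangle, $B_{\rm se}$ and $B_{\rm cr}$ are the
self-energy and crossed boxes, and $q_\pm=|k\pm l|$. We set $k=1$ and denote by
$c$ and $s$ the cosine and sine of the angle between $k$ and $l$.

The part of the three-dimensional triangle \cite{Nickel} that is analytic in
$M$ is
\begin{equation}
C(q)=\frac1{8l\,(q^2+4Ms^2)^{1/2}} .
\end{equation}
Differentiating the triangle with respect to one squared mass, and using
partial fractions, we get respectively
\begin{equation}
B_{\rm se}=\frac{c\,q_-^2}{8l^2(q_-^2+4Ms^2)^{3/2}},\qquad
B_{\rm cr}=\frac{C(q_-)-C(q_+)}{lc}.
\end{equation}
With $\int_0^\infty l\,dl\,q_\mp^{-5}=1/[3(1\mp c)^2]$, the coefficient of
$M^2$ in $\delta B$ is
\begin{align}
&\frac1n\int_l\frac{s^4}l\Big[-\frac{120c}{q_-^5}
-\frac{12}c\Big(\frac1{q_-^5}-\frac1{q_+^5}\Big)+\frac{64}{q_-^5}\Big]\nonumber\\
&\qquad=\frac1{\pi^2n}\Big(-\frac{40}3-8+\frac{128}9\Big)=-\frac{64}{9\pi^2n}.
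\end{align}
Hence $\delta D=2\delta B/(nB^2)=-8192M^2/(9\pi^2n^2k^3)$. The corresponding
anomalous dimension is $4096/(9\pi^4n^2)=64\lambda^2$, in agreement with
$\kappa=64$.

\begin{thebibliography}{99}
\bibitem{Kawamura} H. Kawamura, Phys. Rev. B {\bf 38}, 4916 (1988);
J. Phys.: Condens. Matter {\bf 10}, 4707 (1998).
\bibitem{CP} P. Calabrese and P. Parruccini, Nucl. Phys. B {\bf 679}, 568 (2004).
\bibitem{KKS} M. V. Kompaniets, A. Kudlis and A. I. Sokolov, arXiv:1911.01091.
\bibitem{BP} A. Bednyakov and A. Pikelner, arXiv:2102.12832.
\bibitem{PRV} A. Pelissetto, P. Rossi and E. Vicari, Nucl. Phys. B {\bf 607},
605 (2001), hep-th/0104024.
\bibitem{Gracey} J. A. Gracey, Nucl. Phys. B {\bf 644}, 433 (2002),
hep-th/0209053. The exponents defined there are $-1/2$ times ours.
\bibitem{ABD} T. Alanne, S. Blasi and N. A. Dondi, Eur. Phys. J. C {\bf 79},
689 (2019).
\bibitem{CPS} P. Calabrese, P. Parruccini and A. I. Sokolov, Phys. Rev. B
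{\bf 68}, 094415 (2003).
\bibitem{HKS} J. Henriksson, S. R. Kousvos and A. Stergiou, arXiv:2004.14388.
\bibitem{PMP} A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. {\bf 95},
277 (1984).
\bibitem{MS} A. N. Manashov and L. A. Shumilov, arXiv:2603.21989.
\bibitem{GMMS} J. A. Gracey, A. N. Manashov, S.-O. Moch and L. A. Shumilov,
arXiv:2612.07420.
\bibitem{RRSR} M. Reehorst, S. Rychkov, B. Sirois and B. C. van Rees,
arXiv:2405.19411.
\bibitem{Jensen} G. R. Jensen, J. Diff. Geom. {\bf 8}, 599 (1973).
\bibitem{Petkou} A. C. Petkou, Ann. Phys. {\bf 249}, 180 (1996).
\bibitem{BGK} D. J. Broadhurst, J. A. Gracey and D. Kreimer, Z. Phys. C
{\bf 75}, 559 (1997), hep-th/9607174.
\bibitem{Nickel} B. G. Nickel, J. Math. Phys. {\bf 19}, 542 (1978).
\end{thebibliography}

\end{document}
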